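# CAYLEY AUTOMATIC GROUPS WITH ARBITRARILY LARGE ISOPERIMETRIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that for every recursive function $f$ there is a finitely presented Cayley automatic group whose Dehn function is eventually at least $f$. The groups are HNN extensions of small cancellation groups, and they act simply transitively on a product of two sets recognised by finite automata. The same construction shows that there is no recursive bound on isodiametric functions in this class.

**1. Introduction.** Kharlampovich, Khoussainov and Miasnikov [12] call a finitely generated group *Cayley automatic* if its elements can be named, without repetition, by the words of a regular language so that right multiplication by each generator is recognised by a synchronous two-tape automaton. In contrast with automatic groups, a name need not spell a path in the Cayley graph. The word problem can still be solved in quadratic time, but the class is much wider. It contains the finitely generated nilpotent groups of class two and the groups $\mathbb Z^n\rtimes\mathbb Z$ [12], the Baumslag–Solitar groups [4], and groups with unsolvable conjugacy problem [15].

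A basic problem is to decide how much of the geometry of automatic groups survives. Automatic groups satisfy a quadratic isoperimetric inequality, and asynchronously automatic groups an exponential one [8]. Berdinsky, Elder and Taback [3] estimate the Dehn function of a finitely presented Cayley automatic group in terms of how far its structure is from being automatic. As far as we know, however, no example with a super-exponential Dehn function has been found, and it has remained open whether one recursive function bounds all of these Dehn functions. We prove that none does.

Large Dehn functions are known to be compatible with easy word problems. Kharlampovich, Myasnikov and Sapir [13] constructed solvable groups with polynomial time word problem and Dehn function above any prescribed recursive function. The additional difficulty here is that the set of names must be exactly a regular language. In particular, it is not enough to exhibit a complicated subgroup of an automatic group.

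For a subgroup $C$ of a group $A$, put
$$A*_C=\langle A,z\mid [z,g]=1\ \ (g\in C)\rangle .$$
Our source of Cayley automatic groups is the following.

**Theorem 1.** *Let $A=N\rtimes B$ be a word hyperbolic group and let $D$ be a quasiconvex subgroup of $B$. Then $A*_{ND}$ is Cayley automatic.*

Note that $B$, being a retract of $A$, is quasiconvex in $A$ and hyperbolic. We do not assume that $N$ is finitely generated. The useful case is that in which $ND$ is finitely generated but very distorted.

We obtain such subgroups from factorisations. Suppose that $Q=HK$, where $H$ and $K$ are subgroups with finite generating sets $X$ and $Y$. For $q\in Q$ let $\ell(q)$ be the least $Y$-length of an element $k\in K$ with $q\in Hk$. Define the *factorisation function* by
$$\Phi(n)=\max\{\ell(q): |q|_{X\cup Y}\le n\}.$$

**Theorem 2.** *Let $Q=HK$ be a finitely presented group, with $H$ and $K$ finitely generated. Then there is a Cayley automatic group with a finite presentation whose Dehn function satisfies $\delta(4n+4)\ge\Phi(n)$ for all $n$.*

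Counter machines provide factorisations with $\Phi$ as large as we please, and this gives our main result.

**Theorem 3.** *For every recursive function $f:\mathbb N\to\mathbb N$ there is a Cayley automatic group with a finite presentation whose Dehn function satisfies $\delta(n)\ge f(n)$ for all sufficiently large $n$.*

The restriction to recursive functions cannot be dropped, since a finitely presented group with solvable word problem has a recursive Dehn function.

**2. Some facts about automatic actions.** All actions are on the right. A relation between words is *automatic* if it is recognised by a finite automaton which reads the words in step, the shorter being padded at the end. Automatic relations are closed under Boolean operations, projection and composition [8].

Call a $G$-set *automatic* if it is in bijection with a regular language in such a way that each element of $G$ acts by an automatic relation. It suffices to check this on generators. Thus a finitely generated group is Cayley automatic if and only if it has a simply transitive automatic action.

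The pull-back of an automatic action along a homomorphism is automatic. So is the product of two automatic $G$-sets: one writes the two names on parallel tracks.

The first part of the next lemma is due to Redfern [17]; see also [11]. The second is a variant of the results on amalgams in [2]. We include a proof, as both follow from one estimate.

**Lemma 4.** *Let $D$ be a quasiconvex subgroup of a hyperbolic group $P$. Then*

(i) *the coset space $D\backslash P$ is an automatic $P$-set;*

(ii) *$P*_D$ is Cayley automatic.*

*Proof.* Fix a finite, ordered, symmetric generating set of $P$, and let $L$ be the language of shortlex normal forms. We identify each word of $L$ with the element it represents. The language $L$ is a biautomatic structure [8], so for fixed $g,h\in P$ the relation $guh=v$ on $L$ is automatic. The sublanguage $L_D$ representing $D$ is regular [10].

Choose integers $\delta_0$ and $\epsilon$ so that geodesic triangles are $\delta_0$-thin and $D$ is $\epsilon$-quasiconvex. Put $\kappa=2(\delta_0+\epsilon)$. Call $v\in P$ *minimal* if it has least length in $Dv$. We claim that for minimal $v$,
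$$|gv|\ge |g|+|v|-\kappa\qquad(g\in D).\tag{1}$$
Indeed, let $t=\frac12(|g|+|v|-|gv|)$. The points at distance $t$ along geodesics from $1$ to $v$ and from $1$ to $g^{-1}$ are within $\delta_0$ of each other, and the second is within $\epsilon$ of $D$. Hence $|v|=d(v,D)\le |v|-t+\delta_0+\epsilon$, which is (1).

Next, put $m=\kappa+\epsilon+1$. We claim that if $v$ is not minimal, then $|gv|<|v|$ for some $g\in D$ with $|g|\le m+\epsilon$. Write $v=g_1v_1$ with $g_1\in D$ and $v_1$ minimal. If $|g_1|\le m$, take $g=g_1^{-1}$. Otherwise choose $g_2\in D$ within $\epsilon$ of the point at distance $m$ along a geodesic from $1$ to $g_1$. By (1),
$$|g_2^{-1}v|\le \epsilon+|g_1|-m+|v_1|\le |v|+\kappa+\epsilon-m<|v|,$$
so $g=g_2^{-1}$ will do.

Let $R\subseteq L$ consist of the shortlex least elements of the cosets $Dv$. By the two claims, $u\in R$ if and only if $u\le gu$ in the shortlex order for each of the finitely many $g\in D$ with $|g|\le m+\epsilon$. The shortlex order is an automatic relation, so $R$ is regular.

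Suppose that $u,v\in R$, that $s$ is a generator, and that $us=gv$ with $g\in D$. Then $|u|\le |v|+1$, so (1) gives $|g|\le\kappa+2$. Thus the relation $Dus=Dv$ on $R$ is a finite union of automatic relations. This proves (i).

Exchanging left and right, we see that the set $R'$ of shortlex least elements of the cosets $vD$ is regular, and that $|uw|\ge|u|+|w|-\kappa$ in $P$ for $u\in R'$ and $w\in L_D$. Let $\sharp$ be a new letter representing $1$. The regular language $M=R'\,\sharp\,L_D$ maps bijectively onto $P$, and each of its words is at most $\kappa+1$ longer than a geodesic. By the stability of quasigeodesics [6, III.H.1.7], two such words whose values differ by a generator are synchronous fellow travellers, with a uniform constant. Hence right multiplication by a generator is automatic on $M$ [8, Theorem 2.3.5].

By the normal form theorem for HNN extensions, each element of $P*_D$ is represented by exactly one word
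$$u_1z^{\epsilon_1}\cdots u_kz^{\epsilon_k}\,u\,\sharp\,w\qquad(k\ge0,\ \ u_i,u\in R',\ \ w\in L_D,\ \ \epsilon_i=\pm1)$$
with no subword $zz^{-1}$ or $z^{-1}z$. These words form a regular language. Multiplication by a generator of $P$ changes only the suffix $u\sharp w$, by the automatic relation just described. Multiplication by $z$ deletes the letter before $\sharp$ if that letter is $z^{-1}$, and otherwise inserts $z$ before $\sharp$. Both relations are automatic, which proves (ii). □

*Proof of Theorem 1.* Put $G=A*_{ND}$ and $W=B*_D$. The subgroup $N$ is normalised by $A$ and centralised by $z$, so it is normal in $G$, with quotient $W$. Let $\pi:G\to W$ be the quotient map, and let $\psi:G\to A$ be the retraction killing $z$. The pair $(\psi,\pi)$ is the embedding of $G$ in $A\times W$ given by Baumslag, Bridson, Miller and Short [1, Theorem 6]. Through it $G$ acts on
$$(B\backslash A)\times W.$$
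This action is automatic, by Lemma 4(i) for $B\le A$ and Lemma 4(ii) for $D\le B$.

The action is transitive, because $\pi$ is onto and $N=\ker\pi$ is transitive on $B\backslash A$. The stabiliser of $(B,1)$ is $N\cap B$, which is trivial. So the action is simply transitive. □

**3. Groups built from factorisations.** Let $Q=HK$ be as in Theorem 2. Regard $X$ and $Y$ as disjoint alphabets, and choose a finite presentation $\langle X,Y\mid\mathcal R\rangle$ of $Q$ with freely reduced, non-empty relators. We use the method of Rips [18] twice, the second time for only some of the generators.

First let $B$ have generators $X\cup Y\cup\{a,b\}$ and relations
$$r=U\quad(r\in\mathcal R),\qquad ses^{-1}=U\quad\big(s\in(X\cup Y)^{\pm1},\ e\in\{a,b\}\big),$$
where each relation has its own positive word $U$ in $a$ and $b$. Then $\langle a,b\rangle$ is normal in $B$, with quotient $Q$.

Now put $Y'=Y\cup\{a,b\}$. Form $A$ by adding to $B$ generators $c,d$ and relations
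$$ses^{-1}=U\qquad\big(s\in (Y')^{\pm1},\ e\in\{c,d\}\big),\tag{2}$$
where each relation has its own positive word $U$ in $c$ and $d$.

Number all of these relations $j=1,\dots,J$. In the $j$-th take
$$U=ab^{jk+1}ab^{jk+2}\cdots ab^{jk+k},$$
or the same word in $c,d$. As $k\to\infty$, pieces have length $O(k)$, while relators have length at least $k^2$. So we may fix $k$ such that both presentations satisfy $C'(1/6)$, and such that fewer than one sixth of the letters of each relator lie in $X^{\pm1}$. In particular, $A$ and $B$ are hyperbolic.

We shall use Greendlinger's lemma in the following form [14, Theorem V.4.5]. Suppose that a non-empty cyclically reduced word is trivial in a $C'(1/6)$ group. Then, read cyclically, it is a relator or the inverse of one, or it contains two disjoint subwords each more than $5/6$ of a relator, or it contains three disjoint subwords each more than half of a relator. One immediate consequence is that $c\ne1$ in $A$.

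**Lemma 5.** *The subgroup $D=\langle X\rangle$ is quasiconvex in $B$.*

*Proof.* It suffices to show that every freely reduced word $u$ in $X$ is geodesic. Suppose that $v$ is a shorter geodesic word with the same value. Delete common prefixes and suffixes of $u$ and $v$.

If $v$ is now empty, the cyclic reduction of $u$ contradicts Greendlinger's lemma. Otherwise $uv^{-1}$ is cyclically reduced, and as a cyclic word it has two junctions between $u$ and $v^{-1}$.

A subword of a relator $r$ has length less than $|r|/6$ if it lies in $u$, and at most $|r|/2$ if it lies in $v^{-1}$. So $uv^{-1}$ is not a relator, and any subword which is more than half of a relator crosses a junction. There are therefore at most two disjoint subwords of this kind. If there are two, each crosses just one junction and is less than $2/3$ of a relator. This again contradicts Greendlinger's lemma. □

Killing $c$ and $d$ defines a retraction $A\to B$. Let $N$ be its kernel, so that $A=N\rtimes B$. The factorisation of $Q$ enters in the next lemma.

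**Lemma 6.** *The subgroup $ND$ is generated by $X\cup\{c,d\}$.*

*Proof.* The subgroup $E=\langle Y'\rangle$ is the full preimage of $K$ in $B$, and $D$ maps onto $H$. Hence $B=DE$. By (2), $E$ normalises $C=\langle c,d\rangle$.

Now $N$ is generated by the subgroups $gCg^{-1}$ with $g\in B$. Writing $g=g_1g_2$ with $g_1\in D$ and $g_2\in E$, we get
$$gCg^{-1}=g_1Cg_1^{-1}\subseteq\langle X,c,d\rangle.$$
Thus $ND\subseteq\langle X,c,d\rangle$. The opposite inclusion is clear. □

Put $G=A*_{ND}$. It is Cayley automatic by Theorem 1 and Lemma 5. By Lemma 6, it has a finite presentation $\mathcal P$ obtained from that of $A$ by adding the generator $z$ and the relations
$$[z,x]=1\quad(x\in X),\qquad zcz^{-1}=c,\qquad zdz^{-1}=d.$$

**4. A lower bound for area.** We keep the notation of Section 3, and again write $W=B*_D$. The relators of $\mathcal P$ which do not involve $c$ or $d$ give a presentation of $W$. In particular there is a natural homomorphism $W\to G$. Each of the remaining relators has the form
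$$ses^{-1}U^{-1},\qquad s\in(Y'\cup\{z\})^{\pm1},\quad e\in\{c,d\},\quad U\text{ a word in }c,d.\tag{3}$$

*Proof of Theorem 2.* Let $w$ be a word of length at most $n$ in $X\cup Y$, representing $q\in Q$. Since $wcw^{-1}\in N$, the word
$$\Omega=z\,(wcw^{-1})\,z^{-1}\,(wc^{-1}w^{-1})$$
is trivial in $G$. Its length is at most $4n+4$. Let $m$ be its area over $\mathcal P$. We shall prove that $m\ge\ell(q)$.

The kernel $F$ of the retraction $W*F(c,d)\to W$ is free on the elements
$$c_g=gcg^{-1},\qquad d_g=gdg^{-1}\qquad(g\in W),$$
and $\Omega$ represents $c_{zw}c_w^{-1}\in F$. In $W*F(c,d)$ this element is a product of at most $m$ conjugates of relators (3) and their inverses. Each factor is conjugate in $F$ to an element
$$\big(e_{gs}\,U(c_g,d_g)^{-1}\big)^{\pm1}\qquad(g\in W).\tag{4}$$
Form a graph with vertex set $W$ which has, for each factor, one edge joining $g$ to $gs$. It has at most $m$ edges. Let $\Lambda$ be the component containing $w$.

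We claim that $zw\in\Lambda$. Define a homomorphism $\theta:F\to G$ on the free basis by
$$\theta(e_g)=\begin{cases}geg^{-1}&\text{if } g\in\Lambda,\\ 1&\text{otherwise,}\end{cases}\qquad e\in\{c,d\}.$$
For each factor (4), either both of $g$ and $gs$ lie in $\Lambda$ or neither does. In the first case $\theta$ sends (4) to a conjugate of a relator of $G$ or its inverse. In the second it kills every letter of (4). Hence $\theta(c_{zw}c_w^{-1})=1$. If $zw$ were not in $\Lambda$, this would say that $c=1$ in $G$. But $A$ embeds in $G$, and $c\ne1$ in $A$. The claim follows.

A simple path from $w$ to $zw$ in $\Lambda$ now gives an equation in $W$:
$$w^{-1}zw=s_1s_2\cdots s_l,\qquad l\le m,\quad s_i\in(Y'\cup\{z\})^{\pm1}.\tag{5}$$

To bound $l$ from below, let $W$ act on $(H\backslash Q)\times\mathbb Z$ as follows. The group $B$ acts on the first coordinate through $Q$. The letter $z$ sends $(H,i)$ to $(H,i+1)$ and fixes all other points. This respects the relations $[z,x]=1$, since each $x\in X$ fixes the coset $H$.

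The left side of (5) sends $(Hq,0)$ to $(Hq,1)$. So when $s_1,\dots,s_l$ are applied in turn to $(Hq,0)$, the first coordinate must at some stage equal $H$. The letters $a$, $b$ and $z$ do not move the first coordinate. Hence $Hqk=H$ for some $k\in K$ of $Y$-length at most $l$. Thus $q\in Hk^{-1}$, and $\ell(q)\le l\le m$. □

**5. Examples from counter machines.** A factorisation $Q=HK$ is the same thing as a transitive action of $Q$, with point stabiliser $H$, in which $K$ is also transitive. We need an action in which $K$ takes far longer than $Q$ to reach certain points.

We use the groups of Bieri and Sach [5]. An *orthant* of rank $r\ge0$ is a subset of a lattice $\mathbb Z^p$ isometric to $\mathbb N^r$. A set $S\subseteq\mathbb Z^p$ is *orthohedral* if it is a finite disjoint union of orthants. Such sets are closed under Boolean operations. The *height* $h(S)$ is the number of orthants of maximal rank in such a decomposition. The group $\operatorname{pei}(S)$ consists of the permutations of $S$ which are isometric on each orthant of some finite decomposition of $S$.

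Bieri and Sach prove that $\operatorname{pei}(S)$ is of type $F_{h(S)-1}$. We need only the following consequence:

*If $S$ is orthohedral and $h(S)\ge3$, then $\operatorname{pei}(S)$ is finitely presented.*

By a *counter machine* we mean a deterministic machine with states $1,\dots,h$ and with $r$ counters taking values in $\mathbb N$. Its set of configurations is $\mathbb N^r\times\{1,\dots,h\}$. A move selects the next state and changes each counter by at most one. Whether a move is made, and which, depends only on the current state and on which counters are zero.

We require a machine that halts from every configuration, including those which occur in no genuine computation. Machines with this property also underlie the examples in [13]. We obtain one by the familiar device of adding a clock.

**Lemma 7.** *For every recursive function $g$ there is a counter machine with the following properties.*

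(i) *Exactly one configuration $\omega$ admits no move, and every configuration leads to $\omega$.*

(ii) *From the configuration $p_n=(n,0,\dots,0;1)$ it takes at least $g(n)$ moves to reach $\omega$.*

(iii) *There are at least three states, and every move changes the state.*

*Proof.* There is a counter machine $M$ which, started with $n$ in its first counter and zero in the others, halts with $g(n)$ in its second counter [16]. This takes at least $g(n)$ moves.

The new machine has the counters of $M$ and three more, $I$, $F$ and $T$, of which $I$ is listed first. It runs the following program, with state $1$ at the beginning of the first phase.

1. Empty the counters of $M$. Transfer the contents of $T$ to $F$, and add $1$ to $F$.
2. Empty $I$, adding its contents both to $T$ and to the first counter of $M$. Then transfer the contents of $T$ back to $I$.
3. Run $M$ from its initial state, transferring one unit from $F$ to $T$ before each move. If $F$ is empty when a unit is required, go to phase 1. If $M$ halts, go to phase 4.
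4. Remaining in a single state, repeatedly decrease the first non-zero counter.

The only configuration with no move is the one in phase 4 with all counters zero. Call it $\omega$.

Each phase ends, wherever it is entered and whatever the counters contain. For phase 3 this holds because $F$ decreases. So from any configuration the machine reaches either $\omega$ or the beginning of phase 1.

Suppose that it is at the beginning of phase 1, with $I=n$. From then on, every pass through phase 3 follows the genuine computation of $M$ on input $n$. The sum $F+T$ is larger by one on each successive pass, so eventually this computation is completed. Only then does the machine enter phase 4. This proves (i) and (ii).

For (iii), route each move which preserves the state through a new intermediate state. □

*Proof of Theorem 3.* Apply Lemma 7 to
$$g(n)=\max\{f(m):m\le(n+1)^2\}.$$
The configuration set $S=\mathbb N^r\times\{1,\dots,h\}\subseteq\mathbb Z^{r+1}$ is orthohedral of height $h\ge3$, and so is $S\setminus\{\omega\}$. Hence $Q=\operatorname{pei}(S)$ is finitely presented. The stabiliser $H$ of $\omega$ is isomorphic to $\operatorname{pei}(S\setminus\{\omega\})$, so it is finitely generated. Let $X$ be a finite generating set for $H$.

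Partition $S$ according to the state and the set of counters which are zero. There are finitely many parts, each an orthant. On each part $O\ne\{\omega\}$ the move of the machine is a translation onto an orthant $O'$, which is disjoint from $O$ by (iii). Let $y_O\in Q$ be the involution which exchanges $O$ and $O'$ by this translation and fixes everything else. Let $Y$ be the set of these involutions, and put $K=\langle Y\rangle$.

Apart from loops, the edges of the Schreier graph of $K$ on $S$ are exactly the moves of the machine. By (i) this graph is connected, so $Q=HK$. The number of moves needed to reach $\omega$ changes by exactly one across each such edge. By (ii), therefore, $p_n$ is at distance at least $g(n)$ from $\omega$ in this graph.

On the other hand, $Q$ reaches $p_n$ quickly. Put $p_n'=(n,0,\dots,0;2)$, and let $\sigma\in Q$ be the infinite cycle
$$\cdots\mapsto p_1'\mapsto p_0'\mapsto p_0\mapsto p_1\mapsto\cdots .$$
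Let $\tau\in Q$ be the transposition of $\omega$ and $p_0$. Then $\omega\tau\sigma^n=p_n$, so $\ell(\tau\sigma^n)\ge g(n)$. If $\lambda$ bounds the lengths of $\sigma$ and $\tau$ in $X\cup Y$, it follows that
$$\Phi\big(\lambda(n+1)\big)\ge g(n).$$

Theorem 2 now provides a finitely presented Cayley automatic group with
$$\delta\big(4\lambda(n+1)+4\big)\ge g(n)\qquad\text{for all }n.$$
Given a large integer $m$, put $n=\lfloor\sqrt m\rfloor$. Then $4\lambda(n+1)+4\le m\le(n+1)^2$, and so $\delta(m)\ge g(n)\ge f(m)$. □

**6. Closing remarks.** Automatic and asynchronously automatic groups also satisfy a linear isodiametric inequality. No recursive substitute for this holds throughout the class of finitely presented Cayley automatic groups.

**Corollary 8.** *For every recursive function $f$ there is a Cayley automatic group with a finite presentation whose isodiametric function satisfies $\operatorname{Diam}(n)\ge f(n)$ for all sufficiently large $n$.*

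*Proof.* By the double exponential theorem of Cohen [7] and Gersten [9], every finite presentation has constants $\alpha,\beta>1$ such that
$$\delta(n)\le\alpha^{\beta^{\operatorname{Diam}(n)+n}}.$$
Apply Theorem 3 to the function $2^{2^{n(f(n)+n)}}$. Whatever the constants, this function eventually exceeds $\alpha^{\beta^{f(n)+n}}$. □

Our argument shows that the associated subgroup $ND$ is finitely generated, but gives no control of its higher finiteness properties. We do not know whether the groups in Theorem 3 can be chosen to have finite classifying spaces.
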